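\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title[Local $Tb$ theorem: a short reduction to $T1$]{Local $Tb$ theorem with $L^2$ testing conditions and general measures: a short reduction to the $T1$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacey and Martikainen proved the local $Tb$ theorem with $L^2$ testing conditions for all Calder\'on--Zygmund operators and for measures which need not be doubling. We give a short proof of their theorem. Its only non-elementary ingredient is the non-homogeneous $T1$ theorem, from which the original proof also starts. The dyadic expansion of the operator, with its random grids, twisted martingale transforms and paraproducts, is replaced by the parallelogram law, applied to test functions glued together at finitely many stopping scales.
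\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the non-homogeneous local $Tb$ theorem of Lacey and Martikainen \cite{LM}. We show that the full theorem follows from the $T1$ theorem and the uniform convexity of $L^2$.

Here is the setting. Fix $m>0$ and a Borel measure $\mu$ on $\R^n$ with
\begin{equation}\label{eq:growth}
\mu(B(x,r))\lesssim r^m,\qquad x\in\R^n,\ r>0.
\end{equation}
A complex kernel $K(x,y)$, $x\ne y$, is \emph{standard} if for some $\alpha>0$ we have
\begin{equation}\label{eq:kernel}
\begin{gathered}
|K(x,y)|\lesssim\frac{1}{|x-y|^m},\\
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim\frac{|x-x'|^\alpha}{|x-y|^{m+\alpha}}
\end{gathered}
\end{equation}
whenever $|x-x'|\le|x-y|/2$. A \emph{Calder\'on--Zygmund operator} is a bounded operator $T$ on $L^2(\mu)$ such that $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for almost every $x\notin\spt f$, with $K$ standard. As in \cite{LM}, boundedness is a qualitative assumption, and the issue is to estimate the norm.

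We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and for the operator norm. The adjoint $T^*$ is taken with respect to $\langle f,g\rangle=\int fg\,d\mu$, so that it is a Calder\'on--Zygmund operator with kernel $K(y,x)$. (For the Hilbert space adjoint, conjugate $b_Q^{T^*}$ below.)

\begin{thm}[Lacey--Martikainen]\label{thm:main}
Let $T$ be a Calder\'on--Zygmund operator. Assume that for both $S=T$ and $S=T^*$, and for each cube $Q\subset\R^n$, there is a function $b_Q^S$ such that
\begin{enumerate}
\item $\spt b_Q^S\subset Q$;
\item $|\int b_Q^S\,d\mu|\gtrsim\mu(Q)$;
\item $\|b_Q^S\|^2\lesssim\mu(Q)$;
\item $\|1_QSb_Q^S\|^2\lesssim\mu(Q)$.
\end{enumerate}
Then $\|T\|\lesssim1$, with a constant depending only on $n$, $m$, $\alpha$ and the constants in \eqref{eq:growth}, \eqref{eq:kernel} and \textup{(2)--(4)}.
\end{thm}

We describe the proof before turning to the history. Fix a cube $Q$ and let $\zeta=1_{2Q}$. The main point is that the truncations of $T\zeta$ and $T^*\zeta$ are bounded, independently of $\|T\|$, outside a subset of $Q$ whose measure is a small fraction of $\mu(2Q)$. Given a level $\lambda$, we switch $T$ off below the scale $\Phi(x)$ at which these truncations reach $\lambda$. By the $T1$ theorem the resulting operator has norm $\lesssim\lambda$. No test functions are needed for this. We then glue test functions of size $\Phi$ into one function $u$, which satisfies
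\[
\|u\|\lesssim\|\zeta\|,\qquad\|Tu\|\lesssim\lambda\|\zeta\|,
\]
and which the truncations above the scale $\Phi$ can hardly tell from $\zeta$.

Now take a small $\eta>0$ and do this at the levels $\lambda_j=\eta^{-j}$. The bound for $\|u_j\|$ does not grow with $j$. Hence, by the parallelogram law, two consecutive blocks of the $u_j$ have averages $v$ and $w$ with $\|v-w\|\lesssim\eta\|\zeta\|$. Let the second block begin at $j$, and write
\[
\zeta=v+(w-v)+(\zeta-w).
\]
Above the $j$th stopping scale each term contributes $O(\eta\lambda_j)$: the first because it comes from lower levels, the second because it is small, and the third because it oscillates at finer scales. So the level $\lambda_j$ is seldom reached, which is what we wanted. The resulting bound for $\|T\|$ is effective, but doubly exponential in $\eta^{-2}$.

We have not seen this gluing and averaging argument elsewhere, but the tools around it are known. Suppressed kernels come from Nazarov, Treil and Volberg \cite{NTV3}, and the Lipschitz regularisation of a stopping scale from David and Semmes \cite{DS}. The closest earlier scheme is that of Hyt\"onen and Nazarov \cite{HN} for the Lebesgue measure. They also suppress $T$ on a small set, but they bound the suppressed operator by a $Tb$ argument. Lemma \ref{lem:cotlar} is a version of the Cotlar inequalities of \cite{HN} and \cite{MMT}. The averaging in Lemma \ref{lem:buffer} is a deterministic relative of the surgery of \cite{NTV1}, and the absorption of a small multiple of $\|T\|$ is as in \cite{NTV1,LM}. The symmetric case of Lemma \ref{lem:bounded} is Wittmann's use of Krein's lemma \cite{Wi}, which Gatto \cite{Ga} adapted to non-doubling measures. Lemma \ref{lem:tree} is the familiar fact that Hilbert space fails the finite tree property of James \cite{Ja}. All these lemmata are proved below.

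Local $Tb$ theorems go back to Christ \cite{Ch}, who worked with doubling measures and $L^\infty$ conditions. Nazarov, Treil and Volberg \cite{NTV2} removed the doubling assumption. Conditions of $L^p$ type first appeared in \cite{AHMTT}, for dyadic model operators. For Calder\'on--Zygmund operators in the doubling setting, see \cite{AY,AR,LV,HN}.

The original proof of Theorem \ref{thm:main} begins with the $T1$ theorem. It then expands the operator in two random grids, and needs twisted martingale transform inequalities for the paraproduct and a double surgery for the diagonal. For antisymmetric kernels, Martikainen, Mourgoglou and Tolsa \cite{MMT} found another route through the big pieces $Tb$ theorem of \cite{NTV3} and the good lambda method, following \cite{MMV}. Recently Merlo, Mourgoglou and Puliatti \cite{MMP} removed the antisymmetry and allowed far more general testing systems. They use two random dyadic systems, a David--Mattila lattice and a mixed corona decomposition. We do not aim at that generality. On the other hand, we use no $Tb$ theorem, and we quote only the $T1$ theorem and the maximal theorem.

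\section{Beginning of the proof}

From now on $|x|=\max_i|x_i|$, so that the closed ball $B(x,r)$ is a cube. This only changes the constants in \eqref{eq:growth} and \eqref{eq:kernel}. We may assume that $\alpha\le1$. A cube $P$ has centre $c_P$ and side length $\ell(P)$, and $aP=B(c_P,a\ell(P)/2)$. Implicit constants depend only on the data listed in Theorem \ref{thm:main}. In particular, they never depend on $\|T\|$ or on the parameters $\eta$, $\lambda$, $\rho$ introduced below. The assumptions are symmetric, so everything proved for $T$ also holds for $T^*$.

The centred maximal function $Mf(x)=\sup_{r>0}\mu(B(x,r))^{-1}\int_{B(x,r)}|f|\,d\mu$ is of weak type $(1,1)$ and bounded on $L^2(\mu)$, by the Besicovitch covering theorem. Summing over dyadic annuli, we have for $x\in\spt\mu$ and $r>0$ that
\begin{equation}\label{eq:max}
\frac1{r^m}\int_{B(x,r)}|f|\,d\mu+\int_{|x-y|>r}\frac{r^\alpha|f(y)|}{|x-y|^{m+\alpha}}\,d\mu(y)\lesssim Mf(x).
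\end{equation}
If $|f|\le1$, the left-hand side is $\lesssim1$ for every $x\in\R^n$. For an operator $S$ with a standard kernel $k$ we set
\[
S_rf(x)=\int_{|x-y|>r}k(x,y)f(y)\,d\mu(y),\qquad S_\#f=\sup_{r>0}|S_rf|.
\]
The integral converges absolutely for $f\in L^2(\mu)$. It is right-continuous in $r$, so the suprema over $r$ used below are measurable.

\subsection{Reduction to bounded functions}
We use the $T1$ theorem of Nazarov, Treil and Volberg \cite{NTV1}. The following quantitative form is the case $b_1=b_2=1$ of \cite[Theorem 2.10]{HM}.

\begin{thm}\label{thm:T1}
Let $\nu$ be a measure satisfying \eqref{eq:growth}, and let $S$ be a Calder\'on--Zygmund operator on $L^2(\nu)$. Let $A\ge1$, and assume that for every cube $P$ we have $|\langle S1_P,1_P\rangle_\nu|\le A\nu(4P)$ and
\[
\inf_{c\in\C}\int_P|S1-c|^2\,d\nu+\inf_{c\in\C}\int_P|S^*1-c|^2\,d\nu\le A^2\nu(4P).
\]
Then $\|S\|_{L^2(\nu)\to L^2(\nu)}\le CA$, where $C$ depends only on $n$, $m$, $\alpha$ and the constants in \eqref{eq:growth} and \eqref{eq:kernel}.
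\end{thm}

As usual, $S1$ is defined on $P$, modulo constants, as
\[
S1_{2P}(x)+\int_{(2P)^c}[k(x,y)-k(c_P,y)]\,d\nu(y),
\]
where $k$ is the kernel of $S$. The last integral is $O(1)$ on $P$.

We shall prove that for every $\eta\in(0,1)$ there is $\lambda\ge1$, depending only on $\eta$, such that for all closed cubes $Q$ we have
\begin{equation}\label{eq:goal}
\|Tf\|+\|T^*f\|\lesssim(\lambda+\eta\|T\|)\,\mu(2Q)^{1/2},\qquad|f|\le1_Q.
\end{equation}
This suffices. Indeed, taking $f=1_P$ and $f=1_{2P}$, we obtain from Theorem \ref{thm:T1} that $\|T\|\le C_0(\lambda+\eta\|T\|)$, with $C_0\ge1$ independent of $\eta$. The choice $\eta=1/(2C_0)$ gives Theorem \ref{thm:main}.

\subsection{Buffered test functions}
Assumption (4) controls $Tb_Q^T$ only on $Q$. Averaging over concentric cubes removes this restriction.

\begin{lem}\label{lem:buffer}
For every cube $P$ there is a function $u_P$, supported in $2P$, such that
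\[
\int u_P\,d\mu=\mu(P),\qquad\int|u_P|\,d\mu\lesssim\mu(P),\qquad\|u_P\|+\|Tu_P\|\lesssim\mu(P)^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $\mu(P)>0$. Put $\ell=\ell(P)$ and fix an integer $N>\|T\|^2$. For $1\le j\le N+1$, let $P_j$ be the cube with centre $c_P$ and side length $(1+j/N)\ell$. Let $b_j$ be the multiple of $b_{P_j}^T$ whose integral is $\mu(P)$. Then
\[
\|b_j\|+\|1_{P_j}Tb_j\|\lesssim\frac{\mu(P)}{\mu(P_j)^{1/2}}\le\mu(P)^{1/2},\qquad\int|b_j|\,d\mu\lesssim\mu(P).
\]
We set $u_P=N^{-1}\sum_{j=1}^Nb_j$. Only the bound for $Tu_P$ requires proof.

Let $\|g\|=1$. Splitting $g$ over $P_j$, $P_{j+1}\setminus P_j$ and $P_{j+1}^c$, we get
\begin{equation}\label{eq:three}
|\langle Tb_j,g\rangle|\lesssim\mu(P)^{1/2}\big(1+\|T\|\,\|1_{P_{j+1}\setminus P_j}g\|+\|1_{P_j}I_j\|\big),
\end{equation}
where $I_j(y)=\int_{P_{j+1}^c}|x-y|^{-m}|g(x)|\,d\mu(x)$. The sets $P_{j+1}\setminus P_j$ are disjoint, so the average over $j$ of the middle term is at most $\|T\|N^{-1/2}\le1$.

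For $y\in P_j$, let $d_j(y)=\dist(y,P_{j+1}^c)\le3\ell/2$. Each dyadic annulus around $y$ with radius between $d_j(y)$ and $2\ell$ contributes $O(Mg(y))$ to $I_j(y)$. The region $|x-y|>2\ell$ contributes $O(\ell^{-m/2})$, by the Cauchy--Schwarz inequality. Bounding the logarithmic number of annuli by a power, we have
\[
I_j(y)\lesssim(\ell/d_j(y))^{1/4}Mg(y)+\ell^{-m/2}.
\]
If $j_0$ is the first index with $y\in P_{j_0}$, then $d_j(y)\ge(j-j_0+1)\ell/(2N)$ for $j\ge j_0$. Hence
\[
\frac1N\sum_{j=1}^N\|1_{P_j}I_j\|^2\lesssim\frac1N\sum_{i=1}^N\Big(\frac Ni\Big)^{1/2}\|Mg\|^2+\frac{\mu(2P)}{\ell^m}\lesssim1.
\]
Averaging \eqref{eq:three} over $j$ now gives $|\langle Tu_P,g\rangle|\lesssim\mu(P)^{1/2}$.
\end{proof}

\subsection{Maximal truncations}

\begin{lem}\label{lem:cotlar}
Let $S$ be a Calder\'on--Zygmund operator with kernel constants $\lesssim1$. Put $A=1$ if $S=T$ or $S=T^*$, and $A=1+\|S\|$ otherwise. Then
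\[
\mu(\{S_\#f>t\})\lesssim t^{-2}\big(\|Sf\|+A\|f\|\big)^2,\qquad f\in L^2(\mu),\ t>0.
\]
\end{lem}

\begin{proof}
For every cube $P$ there is a function $g_P$, supported in $2P$, with
\[
\int g_P\,d\mu=\mu(P),\qquad\|g_P\|\lesssim\mu(P)^{1/2},\qquad\|S^*g_P\|\lesssim A\mu(P)^{1/2}.
\]
In the first case apply Lemma \ref{lem:buffer} to $S^*$, and in the second take $g_P=1_P$.

Fix $x\in\spt\mu$ and $r>0$. The densities $\theta_i=(4^ir)^{-m}\mu(B(x,4^ir))$ are positive and bounded, so there is a least $k\ge0$ with $\theta_{k+1}\le2\theta_k$. Let $R=4^kr$ and $P=B(x,R)$. Then $\mu(4P)\lesssim\mu(P)$. Since $\theta_i\le2^{i-k}\theta_k$ for $i\le k$, we also have
\[
|S_rf(x)-S_{4R}f(x)|\lesssim\sum_{i=1}^{k+1}\theta_i\,Mf(x)\lesssim Mf(x).
\]
By \eqref{eq:kernel} and \eqref{eq:max}, it follows that for almost every $z\in2P$
\[
S_rf(x)=S(1_{(4P)^c}f)(z)+O(Mf(x)).
\]
We integrate this against $g_P(z)$. Since $\mu(4P)\lesssim\mu(P)$, the Cauchy--Schwarz inequality gives
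\begin{align*}
\mu(P)|S_rf(x)|&\lesssim|\langle Sf,g_P\rangle|+|\langle1_{4P}f,S^*g_P\rangle|+\mu(P)Mf(x)\\
&\lesssim\mu(P)\big[M(|Sf|^2+A^2|f|^2)(x)\big]^{1/2}.
\end{align*}
The weak type $(1,1)$ of $M$ finishes the proof.
\end{proof}

\section{The suppressed operators}

The test functions play no role in this section.

\subsection{Suppression below a given scale}
A \emph{scale function} is a $1$-Lipschitz function $\Phi$ on $\R^n$ with $\inf\Phi>0$. Let $\chi$ equal $1$ on $[0,2]$, vanish on $[4,\infty)$ and be affine on $[2,4]$. We define
\[
K_\Phi(x,y)=K(x,y)\,\chi\Big(\frac{\min(\Phi(x),\Phi(y))}{|x-y|}\Big),\qquad T_\Phi f(x)=\int K_\Phi(x,y)f(y)\,d\mu(y).
\]
The cutoff is symmetric in $x$ and $y$. As $\Phi$ is $1$-Lipschitz, we have
\begin{equation}\label{eq:cut}
K_\Phi(x,y)=\begin{cases}K(x,y)&\text{if }|x-y|\ge\Phi(x)/2,\\0&\text{if }|x-y|\le\Phi(x)/5,\end{cases}
\end{equation}
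and the same with $\Phi(y)$ in place of $\Phi(x)$. In particular, $K_\Phi$ is bounded.

The kernel $K_\Phi$ is standard, with constants independent of $\Phi$. To see this, let $|x-x'|\le|x-y|/2$, and let $s$ and $s'$ be the arguments of $\chi$ at $(x,y)$ and $(x',y)$. If $s\le4$, then $|s-s'|\le5|x-x'|/|x'-y|$. If $s'\le4$, then $|s-s'|\le5|x-x'|/|x-y|$. Otherwise $\chi(s)=\chi(s')=0$. In all cases $|\chi(s)-\chi(s')|\lesssim|x-x'|/|x-y|$.

\subsection{The stopping scales}
We fix a closed cube $Q$ for the rest of the paper, and translate so that $c_Q=0$. Put
\[
\zeta=1_{2Q},\qquad F(x,r)=|T_r\zeta(x)|+|T_r^*\zeta(x)|.
\]
Let $\lambda\ge1$ and $\rho>0$. Call a pair $(y,r)$ \emph{admissible} if $y\in Q$, $r\ge\rho$ and $F(y,s)\le\lambda$ for all $s\ge r$. This is the case for all $y\in Q$ and all large $r$. We define
\begin{align*}
\Phi_{\lambda,\rho}(x)&=\inf\{r+|x-y|:\ (y,r)\text{ is admissible}\},\\
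E_{\lambda,\rho}&=\{x\in Q:\ F(x,r)>\lambda\text{ for some }r\ge\rho\}.
\end{align*}
Then $\Phi_{\lambda,\rho}$ is a scale function. It is non-increasing in $\lambda$, it is at least $\rho+\dist(\cdot,Q)$, and it equals $\rho$ on $Q\setminus E_{\lambda,\rho}$.

\begin{lem}\label{lem:stop}
Let $\Phi=\Phi_{\lambda,\rho}$.
\begin{enumerate}
\item If $x\in E_{\lambda,\rho}$, then $F(x,r)>\lambda$ for some $r\ge\Phi(x)/2$.
\item If $x\in\R^n$ and $r\ge\Phi(x)/2$, then $F(x,r)\lesssim\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $F(x,r)\le\lambda$ for all $r\ge\Phi(x)/2$. As $x\in E_{\lambda,\rho}$, this forces $\Phi(x)/2>\rho$. But then $(x,\Phi(x)/2)$ is admissible, which gives the contradiction $\Phi(x)\le\Phi(x)/2$.

(2) There is an admissible pair $(y,r')$ with $r'+|x-y|\le2\Phi(x)\le4r$. Thus $F(y,4r)\le\lambda$. Moreover $|T_r\zeta(x)-T_{4r}\zeta(y)|\lesssim1$, by the size of the kernel on $B(x,8r)$ and its smoothness outside this cube. The same holds for $T^*$.
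\end{proof}

\subsection{The norm of the suppressed operator}
We need the following known consequence of the $T1$ theorem.

\begin{lem}\label{lem:bounded}
Let $\nu=1_{2Q}\,\mu$ and $\lambda\ge1$. Let $k$ be a bounded standard kernel with constants $\lesssim1$, and assume that for all $x\in\R^n$ and $r\ge0$
\[
\Big|\int_{|x-y|>r}k(x,y)\,d\nu(y)\Big|+\Big|\int_{|x-y|>r}k(y,x)\,d\nu(y)\Big|\lesssim\lambda.
\]
Then the operator $Sf(x)=\int k(x,y)f(y)\,d\nu(y)$ has norm $\lesssim\lambda$ on $L^2(\nu)$.
\end{lem}

\begin{proof}
The operator $S$ is bounded, because $k$ is bounded and $\nu$ is finite. The assumptions pass to the real and imaginary parts of $k(x,y)\pm k(y,x)$. So we may assume that $k$ is real, and either antisymmetric or symmetric. In the first case $\langle S1_P,1_P\rangle_\nu=0$ and $|S1|=|S^*1|\lesssim\lambda$, and Theorem \ref{thm:T1} applies.

In the second case it suffices to bound the self-adjoint operator
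\[
Lf(x)=Sf(x)-f(x)S1(x)=\int k(x,y)[f(y)-f(x)]\,d\nu(y).
\]
Let $[f]$ be the H\"older seminorm of order $\alpha/2$ on $2Q$. For distinct $x,x'\in2Q$ and $r=2|x-x'|$ we have
\begin{align*}
Lf(x)-Lf(x')={}&\int_{|x-y|\le r}\big(k(x,y)[f(y)-f(x)]-k(x',y)[f(y)-f(x')]\big)\,d\nu(y)\\
&+\int_{|x-y|>r}[k(x,y)-k(x',y)][f(y)-f(x')]\,d\nu(y)\\
&+[f(x')-f(x)]\int_{|x-y|>r}k(x,y)\,d\nu(y).
\end{align*}
The first two lines are $O([f]r^{\alpha/2})$ by \eqref{eq:growth} and \eqref{eq:kernel}, and the last is $O(\lambda[f]r^{\alpha/2})$. Thus $[Lf]\le C\lambda[f]$ with $C\lesssim1$. Also, $\|Lf\|_{L^2(\nu)}\le C'[f]$ for some finite $C'$, whose size is irrelevant.

Let $f$ be H\"older continuous with $\|f\|_{L^2(\nu)}=1$. Self-adjointness gives $\|L^Nf\|_{L^2(\nu)}^2\le\|L^{2N}f\|_{L^2(\nu)}$. So, if $N$ is a power of two,
\[
\|Lf\|_{L^2(\nu)}\le\|L^Nf\|_{L^2(\nu)}^{1/N}\le\big(C'(C\lambda)^{N-1}[f]\big)^{1/N}.
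\]
Letting $N\to\infty$ we get $\|Lf\|_{L^2(\nu)}\le C\lambda$, and such $f$ are dense in the unit sphere.
\end{proof}

\begin{prop}\label{prop:supp}
If $\Phi=\Phi_{\lambda,\rho}$, then $T_\Phi$ is bounded on $L^2(\mu)$ and $\|T_\Phi\|\lesssim\lambda$.
\end{prop}

\begin{proof}
By \eqref{eq:cut}, for all $x$ and all $r\ge0$ we have
\[
\int_{|x-y|>r}K_\Phi(x,y)\zeta(y)\,d\mu(y)=T_{\max(r,\Phi(x)/2)}\zeta(x)+O(1).
\]
This is $O(\lambda)$ by Lemma \ref{lem:stop}, and likewise for the transposed kernel. Lemma \ref{lem:bounded} gives $\|1_{2Q}T_\Phi1_{2Q}\|\lesssim\lambda$.

Next, let $(x,y)\notin2Q\times2Q$. Outside $2Q$ we have $\Phi(z)\ge\dist(z,Q)\ge|z|/2$. Hence \eqref{eq:cut} shows that $K_\Phi(x,y)=0$ unless $|x-y|\ge\max(|x|,|y|)/10$, and so
\[
|K_\Phi(x,y)|\lesssim\max(|x|,|y|)^{-m}.
\]
The kernel on the right defines an operator of norm $\lesssim1$. Indeed, its part with $|y|\le|x|$ is dominated by $M$, by \eqref{eq:max}, and the other part is handled by duality.
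\end{proof}

\section{The glued test functions}

For a scale function $\Phi$ we write
\[
T_\#^\Phi f(x)=\sup_{r\ge\Phi(x)/2}|T_rf(x)|.
\]
By \eqref{eq:cut} we have $T_\#^\Phi f\le\min\big(T_\#f,(T_\Phi)_\#f\big)$.

\begin{prop}\label{prop:glue}
Let $\Phi$ be a scale function such that $T_\Phi$ is bounded. For every $f\in L^2(\mu)$ of bounded support there is a function $G_\Phi f$ such that
\begin{enumerate}
\item $\|G_\Phi f\|\lesssim\|f\|$ and $\|TG_\Phi f\|\lesssim(1+\|T_\Phi\|)\|f\|$;
\item $\|T_\#^\Phi(G_\Phi f-f)\|\lesssim\|f\|$;
\item $|\langle G_\Phi f-f,g\rangle|\lesssim\Lip(g)\int\Phi|f|\,d\mu$ for every Lipschitz function $g$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ range over the maximal half-open dyadic cubes with $20\ell(W)\le\Phi(c_W)$. These partition $\R^n$. By maximality and the Lipschitz condition,
\begin{equation}\label{eq:whitney}
19\ell(W)\le\Phi(y)\le42\ell(W),\qquad y\in2W.
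\end{equation}
The set $W^*=\bigcup_{y\in2W}B(y,\Phi(y)/2)$ contains $2W$ and lies in $B(c_W,22\ell(W))$, and $\Phi\sim\ell(W)$ on it. Therefore the sets $W^*$ have bounded overlap.

Let $\langle f\rangle_W$ be the $\mu$-average of $f$ on $W$ (zero if $\mu(W)=0$). With the functions of Lemma \ref{lem:buffer}, we define the finite sum
\[
G_\Phi f=\sum_W\langle f\rangle_Wu_W.
\]
By the bounded overlap, $\|G_\Phi f\|^2\lesssim\sum_W|\langle f\rangle_W|^2\mu(W)\le\|f\|^2$. By \eqref{eq:cut}, the function $(T-T_\Phi)u_W$ vanishes outside $W^*$. Its norm is $\lesssim(1+\|T_\Phi\|)\mu(W)^{1/2}$. Using the bounded overlap again, we obtain
\[
\|(T-T_\Phi)G_\Phi f\|\lesssim(1+\|T_\Phi\|)\|f\|,
\]
and (1) follows.

For the other two claims write $G_\Phi f-f=\sum_Wa_W$, where $a_W=\langle f\rangle_Wu_W-1_Wf$. Each $a_W$ is supported in $2W$, has integral zero, and satisfies
\[
\int|a_W|\,d\mu\lesssim\int_W|f|\,d\mu,\qquad\|a_W\|\lesssim\|1_Wf\|.
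\]
Thus $|\langle a_W,g\rangle|\lesssim\Lip(g)\ell(W)\int_W|f|\,d\mu$, which gives (3). Also, the function $h=\sum_W|a_W|$ satisfies $\|h\|\lesssim\|f\|$.

To prove (2), fix $x\in\spt\mu$ and $r\ge\Phi(x)/2$. If $2W$ meets $B(x,r)$, then $19\ell(W)\le\Phi(x)+r\le3r$ by \eqref{eq:whitney}, and so $2W\subset B(x,2r)$. These cubes contribute to $\sum_W|T_ra_W(x)|$ at most a constant times
\[
r^{-m}\int_{B(x,2r)}h\,d\mu\lesssim Mh(x).
\]
If $2W$ does not meet $B(x,r)$, then $19\ell(W)\le\Phi(y)\le3|x-y|$ for all $y\in2W$. Subtracting $K(x,c_W)$ from the kernel, we get
\[
|T_ra_W(x)|\lesssim\int p(x,y)|a_W(y)|\,d\mu(y),\qquad p(x,y)=\frac{\Phi(y)^\alpha}{(\Phi(y)+|x-y|)^{m+\alpha}}.
\]
Altogether,
\[
T_\#^\Phi(G_\Phi f-f)(x)\lesssim Mh(x)+\int p(x,y)h(y)\,d\mu(y).
\]
By \eqref{eq:max} we have $\int p(x,y)|g(x)|\,d\mu(x)\lesssim Mg(y)$. So the kernel $p$ defines an operator of norm $\lesssim1$, by duality, and (2) follows.
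\end{proof}

We denote by $G'_\Phi f$ the function obtained in the same way for $T^*$. Notice that $(T^*)_\Phi=(T_\Phi)^*$.

\section{The exceptional set}

\subsection{Averaging over the levels}

\begin{lem}\label{lem:tree}
Let $\eta>0$ and $N=2^k$, where $k>4\eta^{-2}$ is an integer. Let $U_1,\dots,U_N$ lie in the unit ball of a Hilbert space, and let $U_I$ denote the average of the $U_i$ over $i\in I$. Then there are intervals $I,J\subset\{1,\dots,N\}$, with $I$ to the left of $J$, such that $\|U_I-U_J\|\le\eta$.
\end{lem}

\begin{proof}
If an interval $H$ has the halves $I$ and $J$, the parallelogram law says that
\[
\tfrac12\big(\|U_I\|^2+\|U_J\|^2\big)=\|U_H\|^2+\tfrac14\|U_I-U_J\|^2.
\]
If the claim fails, we can always pass to a half so that the squared norm of the average increases by at least $\eta^2/4$. Starting from $\{1,\dots,N\}$, after $k$ steps we reach an index $i$ with $\|U_i\|^2\ge k\eta^2/4>1$, a contradiction.
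\end{proof}

\begin{prop}\label{prop:exc}
For every $\eta\in(0,1)$ there is $\lambda\ge1$, depending only on $\eta$, such that the set $E=\bigcup_{\rho>0}E_{\lambda,\rho}$ satisfies $\mu(E)\lesssim\eta^2\mu(2Q)$.
\end{prop}

\begin{proof}
Take $N$ as in Lemma \ref{lem:tree}. Put $\lambda_i=\eta^{-i}$ for $1\le i\le N$, and $\lambda=\lambda_N$. The sets $E_{\lambda,\rho}$ increase as $\rho$ decreases, so it suffices to estimate $\mu(E_{\lambda,\rho})$ for a fixed $\rho$. Recall that $\|\zeta\|^2=\mu(2Q)$, which we may assume to be positive. Let
\[
\Phi_i=\Phi_{\lambda_i,\rho},\qquad u_i=G_{\Phi_i}\zeta,\qquad u_i'=G'_{\Phi_i}\zeta.
\]
Propositions \ref{prop:supp} and \ref{prop:glue} give
\begin{equation}\label{eq:ui}
\|u_i\|\lesssim\|\zeta\|,\qquad\|Tu_i\|\lesssim\lambda_i\|\zeta\|,\qquad\|T_\#^{\Phi_i}(u_i-\zeta)\|\lesssim\|\zeta\|,
\end{equation}
and the same estimates for $u_i'$ and $T^*$.

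We apply Lemma \ref{lem:tree} to the pairs $(u_i,u_i')\in L^2(\mu)\oplus L^2(\mu)$, divided by a fixed multiple of $\|\zeta\|$. Let $(v,v')$ and $(w,w')$ be the averages of the pairs $(u_i,u_i')$ over the resulting intervals $I$ and $J$, respectively. Then
\begin{equation}\label{eq:close}
\|v-w\|+\|v'-w'\|\lesssim\eta\|\zeta\|.
\end{equation}
Let $j\ge2$ be the first index of $J$, and let $\Phi=\Phi_j$. We have
\[
T_\#^\Phi\zeta\le T_\#v+(T_\Phi)_\#(w-v)+T_\#^\Phi(\zeta-w).
\]
Each of the three terms has $L^{2,\infty}(\mu)$ quasinorm $\lesssim\eta\lambda_j\|\zeta\|$:
\begin{itemize}
\item All indices in $I$ are less than $j$, so $\|Tv\|+\|v\|\lesssim\lambda_{j-1}\|\zeta\|=\eta\lambda_j\|\zeta\|$ by \eqref{eq:ui}. Apply Lemma \ref{lem:cotlar} with $S=T$.
\item We have $(1+\|T_\Phi\|)\|w-v\|\lesssim\eta\lambda_j\|\zeta\|$ by Proposition \ref{prop:supp} and \eqref{eq:close}. Apply Lemma \ref{lem:cotlar} with $S=T_\Phi$.
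\item For $i\in J$ we have $\Phi_i\le\Phi$, and hence $T_\#^\Phi\le T_\#^{\Phi_i}$. Averaging the last bound of \eqref{eq:ui} gives $\|T_\#^\Phi(\zeta-w)\|\lesssim\|\zeta\|\le\eta\lambda_j\|\zeta\|$.
\end{itemize}
The same reasoning applies to $T^*$, with $v'$ and $w'$ and with the same $j$. Therefore
\[
\mu\big(\{T_\#^\Phi\zeta+(T^*)_\#^\Phi\zeta>\lambda_j\}\big)\lesssim\eta^2\mu(2Q).
\]
By Lemma \ref{lem:stop}, the set on the left contains $E_{\lambda_j,\rho}$, which contains $E_{\lambda,\rho}$.
\end{proof}

\subsection{The final estimate}
It remains to prove \eqref{eq:goal}. Let $\lambda$ and $E$ be as in Proposition \ref{prop:exc}, let $|f|\le1_Q$, and put $f_0=1_{Q\setminus E}f$. For $\rho>0$ consider $f_\rho=G_{\Phi_{\lambda,\rho}}f_0$. By Propositions \ref{prop:supp} and \ref{prop:glue},
\[
\|f_\rho\|\lesssim\mu(Q)^{1/2},\qquad\|Tf_\rho\|\lesssim\lambda\mu(Q)^{1/2}.
\]
Since $\Phi_{\lambda,\rho}=\rho$ on $Q\setminus E$, we also have
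\[
|\langle f_\rho-f_0,g\rangle|\lesssim\rho\Lip(g)\mu(Q)
\]
for Lipschitz functions $g$ of compact support. These are dense in $L^2(\mu)$, so $f_\rho\to f_0$ weakly as $\rho\to0$. As $T$ is bounded, $Tf_\rho\to Tf_0$ weakly, and thus $\|Tf_0\|\lesssim\lambda\mu(Q)^{1/2}$. We conclude that
\[
\|Tf\|\le\|Tf_0\|+\|T\|\mu(E)^{1/2}\lesssim(\lambda+\eta\|T\|)\mu(2Q)^{1/2}.
\]
The estimate for $T^*$ is identical. This establishes \eqref{eq:goal}, and with it Theorem \ref{thm:main}.

\end{document}
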